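\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\I}{i}
\newcommand{\calT}{\mathcal T}
\newcommand{\calP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\widetilde S}
\newcommand{\tF}{\widetilde F}
\newcommand{\Teich}{Teichm\"uller }

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Quasi-convexity of length]{A Short Proof That Length Is Quasi-Convex Along a Teichm\"uller Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
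We give an elementary proof of the theorem of Lenzhen and Rafi that extremal length and hyperbolic length are quasi-convex along \Teich geodesics. Both statements come from one inequality for an explicit pair of conformal metrics.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the length of a measured lamination as a function on a \Teich geodesic. Let $S$ be a hyperbolic surface of finite type and let $\calT(S)$ be its \Teich space, with the \Teich metric. We write $\Ext_x(\mu)$ and $\Hyp_x(\mu)$ for the extremal and hyperbolic lengths of a measured lamination $\mu$ at $x\in\calT(S)$. Our purpose is to give a simpler proof of the following theorem.

\begin{introthm}[Lenzhen--Rafi \cite{LR}]\label{Thm:Main}
There is $K=K(S)$ such that, whenever $y$ lies on the \Teich segment $[x,z]$, every measured lamination $\mu$ satisfies
\begin{align*}
\Ext_y(\mu)&\le K\max\big(\Ext_x(\mu),\Ext_z(\mu)\big),\\
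\Hyp_y(\mu)&\le K\max\big(\Hyp_x(\mu),\Hyp_z(\mu)\big).
\end{align*}
\end{introthm}

As observed in \cite{LR}, the first inequality and Kerckhoff's distance formula \cite{Ker80} imply that a segment with endpoints in a ball of radius $r$ stays in the concentric ball of radius $r+\frac12\log K$. Convexity itself fails, both for the length functions \cite{LR} and for balls \cite{FBR}. Kim, Wan and Zhang \cite{KWZ} have recently used Theorem~\ref{Thm:Main} to prove its analogue for energies of harmonic maps.

The only earlier proof we know is the original one. It builds on Minsky's formula for extremal length \cite{Min96}, the thick-thin decomposition of a quadratic differential \cite{RafTT}, the estimates for moduli of annuli in \cite{CRS}, and the results of \cite{RafCM} on twisting and on short curves. It selects a piece of $y$ that carries a definite part of the length, and follows that piece through the changing thick-thin decomposition. Each type of piece needs its own argument, for each of the two lengths.

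The proof below assumes none of these results and does not sort pieces into types. Let $\alpha$ be a curve in a short pants decomposition of $y$, with flat length $\ell$, flat cylinder $F$, and collar of modulus $M$. On each of $x$ and $z$, divide the flat metric by
\[
\ell+(\text{flat distance to }F),
\]
and cut the result off so that its area is $O(M)$. We show that if a curve crosses the collar of $\alpha$ in $y$ with twisting $T$, then that crossing has length at least a constant times $M+T$ in one of these two metrics (Proposition~\ref{Prop:Key}). The inequality for extremal length then follows from the definition of extremal length. The inequality for hyperbolic length follows by applying the same proposition to well chosen representatives of the curve.

Several ideas come from earlier work. The underlying principle, that horizontal length grows as fast as any flat length can, is that of \cite{LR}. Our metrics are modelled on Minsky's flat and expanding annuli \cite{Min92}. Corollary~\ref{Cor:Upper} is one half of his formula in \cite{Min96}. Lemma~\ref{Lem:Circle} is a classical length--area argument, which here takes the place of \cite{RafTT}. The use of Gauss--Bonnet to bound twisting outside a flat cylinder goes back to \cite{RafCM,CRS}, and Steps 2 and 3 of Proposition~\ref{Prop:Key} contain one-sided forms of the twisting and modulus estimates of those papers.

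Until \S\ref{Sec:Punctures}, the surface $S$ is closed. Punctures are handled there by a branched cover.

\subsection{Notation}
We write $A\lesssim B$, or $A=O(B)$, if $A\le cB$ with $c$ depending only on $S$, and $A\asymp B$ if $A\lesssim B\lesssim A$. For a conformal metric $\rho$, the length of a path $\eta$ is $\rho(\eta)$, and $\rho[\gamma]$ is the infimum of the lengths of closed paths homotopic to $\gamma$. Metrics are lifted to the universal cover $\tS$ without change of notation. A \emph{curve} is an essential simple closed curve. Recall that
\[
\Ext(\gamma)=\sup_\rho \frac{\rho[\gamma]^2}{\Area(\rho)},
\]
and that the supremum is attained by $|\phi|^{1/2}$ for a holomorphic quadratic differential $\phi$, the Jenkins--Strebel differential of $\gamma$ \cite{Str}.

\section{Background}

\subsection{Hyperbolic collars}
We use the following standard hyperbolic geometry; see \cite[Chapters 3--5]{Bus} for pairs of pants, the collar lemma and Bers' theorem. For $t\in\calT(S)$, fix a pants decomposition $\calP_t$ by geodesics of length $O(1)$. The standard collars $C_\delta$, $\delta\in\calP_t$, are disjoint. Identify $C_\delta$ conformally with $[0,M_\delta]\times\R/\Z$, with coordinates $(s,\theta)$, and call the level sets of $s$ \emph{circles}. Then $M_\delta\asymp1/\Hyp_t(\delta)\gtrsim1$, and the hyperbolic width of $C_\delta$ is comparable to $\log(2+M_\delta)$.

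Let $g_t$ be the conformal metric that equals $|ds+i\,d\theta|$ on the collars and is hyperbolic elsewhere. Along a geodesic arc crossing a collar, $s$ and $\theta$ are monotone. The total variation $T$ of $\theta$ is the \emph{twisting} of the arc.

\begin{enumerate}
\item[(C1)] Every point $p$ is the center of a conformally embedded disc $|\zeta|\le1$ with $g_t\asymp|d\zeta|$ at $p$.
\item[(C2)] A simple closed geodesic $\gamma\notin\calP_t$ meets $C_\delta$ in $n_\delta=\I(\gamma,\delta)$ arcs, each of which crosses it. Its length outside the collars is $O(\sum_\delta n_\delta)$.
\item[(C3)] For each $\delta\in\calP_t$ there is a \emph{dual} simple closed geodesic that crosses $C_\delta$ once or twice, with twisting $O(1)$, and misses the other collars. Its $g_t$--length is $O(M_\delta)$.
\end{enumerate}

For (C1), take a hyperbolic disc of radius half the injectivity radius at $p$. For (C2) and (C3), recall that a geodesic ray leaving a collar projects, in $\tS$, to at most half a period of the core. So an arc of $\gamma$ between two collars differs by $O(1)$ turns along the collar boundaries from one of the six simple orthogeodesics of a pair of pants, and these have length $O(1)$ outside the collars.

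Given $\gamma\notin\calP_t$, let
\[
L_\delta=\sum(M_\delta+T),
\]
where the sum runs over the $n_\delta$ arcs of $\gamma$ in $C_\delta$. Comparing each arc with the width of the collar and with its projection to $\delta$, we see that its hyperbolic length is comparable to $\log(2+M_\delta)+T/M_\delta$. Hence
\begin{equation}\label{Eq:Hyp}
\Hyp_t(\gamma)\asymp\sum_{\delta\in\calP_t}\Big(\frac{L_\delta}{M_\delta}+n_\delta\log(2+M_\delta)\Big).
\end{equation}

\subsection{Flat metrics}
A nonzero holomorphic quadratic differential $q$ on $t$ defines a flat metric $|q|^{1/2}$, whose lift to $\tS$ is CAT(0) \cite{Str,BH}. Its geodesics are the chains of straight segments that make angles at least $\pi$ on both sides. Every flat ball $B\subset S$ of radius $r$ satisfies
\begin{equation}\label{Eq:Area}
\Area(B)\lesssim r^2.
\end{equation}
Indeed, each point of $B$ is reached by a straight segment of length at most $r$ from the center or from a zero of $q$, and the total angle at these points is $O(1)$. All our balls are closed.

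\subsection{\Teich geodesics}
Let $y\in[x,z]$. Identify the three surfaces by the \Teich maps. After rescaling, the associated differentials $q_x,q_y,q_z$ have flat metrics
\[
\epsilon^2d\xi_1^2+d\xi_2^2,\qquad d\xi_1^2+d\xi_2^2,\qquad d\xi_1^2+(\epsilon')^2d\xi_2^2,
\]
where $\xi_1+i\xi_2$ is a natural coordinate for $q_y$ and $0<\epsilon,\epsilon'\le1$. For $t\in\{x,y,z\}$, write $d_t$ for flat distance and $|\eta|_t$ for flat length. We need two facts. First, the three flat metrics have the same geodesics, since linear maps preserve the angle condition. Second, every path $\eta$ satisfies
\begin{equation}\label{Eq:Flat}
\max\big(|\eta|_x,|\eta|_z\big)\le|\eta|_y\le|\eta|_x+|\eta|_z.
\end{equation}

\subsection{Strips and shadows}
Let $\alpha$ be a curve whose flat geodesics have $q_y$--length $\ell$, and let $a$ be a corresponding deck transformation. The flat axes of $a$ fill a closed convex strip $\tF\subset\tS$, possibly a single line, which $a$ translates by $\ell$. The \emph{shadow} of a set $Q\subset\tS$ is
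\[
\sh(Q)=\big\{u\in\tF:\ [p,u]\cap\tF=\{u\}\text{ for some }p\in Q\big\},
\]
where $[p,u]$ is the flat geodesic. Strips and shadows do not depend on $t$, and $\sh(p)$ contains the $d_t$--nearest point of $\tF$ to $p$.

\begin{lemma}\label{Lem:Shadow}
If $Q$ is convex and disjoint from $\tF$, then $\diam_t\sh(Q)\le3\ell$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Flat} we may take $t=y$. Let $U$ be the component of $\tS\setminus\tF$ containing $Q$. The angles of $U$ along $\partial U$ are at least $\pi$. Their total excess over $\pi$ in one period is a multiple of $\pi$, because the linear holonomy is $\pm1$. It is not zero, or the strip could be widened.

Let $u\in\sh(p)$ and $v\in\sh(p')$ be distinct, with $p,p'\in Q$. The path $[u,p]\cup[p,p']\cup[p',v]$ contains a simple arc from $u$ to $v$ made of at most three geodesics. Together with $[u,v]\subset\partial U$, this arc bounds a disc with at most four angles smaller than $\pi$. By Gauss--Bonnet, the excess along the open segment $(u,v)$ is at most $4\pi-2\pi$. So this segment does not contain three full periods.
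\end{proof}

\section{Estimates for conformal metrics}

In the first four statements, $t\in\calT(S)$ is arbitrary and $q$ is any nonzero holomorphic quadratic differential on $t$. For a conformal metric $\rho$ on $t$ and $\delta\in\calP_t$, put
\[
I_\delta(\rho)=\int_0^{M_\delta}\rho\big(\{s\}\times\R/\Z\big)\,ds .
\]

\begin{lemma}\label{Lem:Reroute}
Let $\rho\lesssim g_t$, let $\gamma\notin\calP_t$ be a curve, and choose a circle $c_\delta$ in each collar. Then $\gamma$ is homotopic to a closed path consisting of
\begin{itemize}
\item for each $\delta$, $n_\delta$ subpaths that run along $c_\delta$, called \emph{spins}, of total $\rho$--length $O(L_\delta\,\rho(c_\delta))$;
\item a remainder of $\rho$--length $O\big(\sum_\delta n_\delta(1+I_\delta(\rho))\big)$.
\end{itemize}
In particular,
\begin{equation}\label{Eq:Reroute}
\rho[\gamma]\lesssim\sum_{\delta\in\calP_t}\big(1+I_\delta(\rho)\big)\frac{L_\delta}{M_\delta}.
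\end{equation}
\end{lemma}

\begin{proof}
By Fubini, some segment $[0,M_\delta]\times\{\theta\}$ has $\rho$--length at most $I_\delta(\rho)$. Start with the hyperbolic geodesic, and replace each crossing of $C_\delta$ by the following homotopic path. Go along the boundary to this segment, follow it to $c_\delta$, turn at most $T+2$ times around $c_\delta$, finish the segment, and go along the other boundary to the exit point. The two bounds follow from (C2). For \eqref{Eq:Reroute}, choose $c_\delta$ with $\rho(c_\delta)\le I_\delta(\rho)/M_\delta$ and use $n_\delta\le L_\delta/M_\delta$.
\end{proof}

\begin{corollary}\label{Cor:Upper}
Every curve $\gamma\notin\calP_t$ satisfies $\sqrt{\Ext_t(\gamma)}\lesssim\sum_\delta L_\delta/\sqrt{M_\delta}$.
\end{corollary}

\begin{proof}
Apply \eqref{Eq:Reroute} to the extremal metric $\rho=|\phi|^{1/2}$ of area one. We have $\rho\lesssim g_t$ by (C1) and the mean value inequality, and $I_\delta(\rho)\le\sqrt{M_\delta}$ by Cauchy--Schwarz.
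\end{proof}

The next two lemmas relate the flat metric to the conformal structure.

\begin{lemma}\label{Lem:Circle}
\
\begin{enumerate}
\item If a path of flat length $w$ crosses a conformally embedded cylinder $[0,m]\times\R/\Z$ with $m\gtrsim1$, then some circle of the cylinder has flat length $O(w)$.
\item If an essential loop of flat length $w$ passes through $p$, then $|q|^{1/2}\lesssim w\,g_t$ at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_i$ be the flat ball of radius $2^iw$ about the starting point of the path, and let
\[
\rho=|q|^{1/2}\max_{1\le i\le N}\frac{\mathbf 1_{B_i}}{2^iw}.
\]
By \eqref{Eq:Area}, $\Area(\rho)\lesssim N$. By Cauchy--Schwarz, some circle $c$ has $\rho(c)\lesssim\sqrt N$. Parametrize $c$ by flat length, starting where it meets the path. If its length is at least $2^Nw$, then for each $i\le N$ the parameter interval $[(2^{i-1}-1)w,(2^i-1)w]$ maps into $B_i$, and so $\rho(c)\ge N/2$. This is impossible when $N$ is a large enough constant, which proves (1).

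For (2), the loop must leave the disc in (C1), so it crosses $\frac12\le|\zeta|\le1$. By (1), some circle $|\zeta|=r\ge\frac12$ has flat length $O(w)$. Now apply the mean value inequality to the subharmonic function $|q(\zeta)|^{1/2}$.
\end{proof}

\begin{lemma}\label{Lem:Ball}
Let $\sigma(s)$ be the flat length of the circle at height $s$ in $C_\delta$. Let $B$ be a flat ball of radius $r$, and let $J$ be the set of heights of the circles that meet $B$. Then
\[
\int_J\min\big(1,\sigma(s)/r\big)\,ds\lesssim1.
\]
\end{lemma}

\begin{proof}
Cut $C_\delta$ along circles into bands of modulus $\asymp1$. Let $w_i$ be the least flat length of a path crossing the $i$-th band. The function $\sigma$ is convex, being the mean of a subharmonic function over circles. So Lemma~\ref{Lem:Circle}(1) gives $\sigma\lesssim w_{i-1}+w_{i+1}$ on the $i$-th band, unless it is the first or the last.

Extend $s$ by zero to a continuous map $S\to\R/M_\delta\Z$, and lift it to a function $\tS\to\R$. The values of this function on a lift of $B$ form an interval, and a path of flat length at most $2r$ runs from the minimum to the maximum. With $O(1)$ exceptions, each band that meets $B$ is therefore crossed by this path, as are both its neighbors. The sum of $w_{i-1}+w_{i+1}$ over such bands is at most $4r$, so together they contribute $O(1)$ to the integral. So does each exceptional band.
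\end{proof}

\subsection*{The test metrics}
Now let $y\in[x,z]$ and $t\in\{x,y,z\}$. Fix $\alpha\in\calP_y$ and put $M=M_\alpha$. Let $\alpha^*$ be a flat geodesic homotopic to $\alpha$, let $\ell=|\alpha^*|_y$, and let $F\subset S$ be the union of all such geodesics. Define
\[
h_t=\log\Big(1+\frac{d_t(\cdot,F)}{\ell}\Big),
\qquad
\bar\rho_t=\frac{|q_t|^{1/2}}{\ell+d_t(\cdot,F)}.
\]
The function $h_t$ is $1$--Lipschitz for $\bar\rho_t$. If a path $\eta$ starts within $d_t$--distance $r$ of $F$, then
\begin{equation}\label{Eq:Log}
\bar\rho_t(\eta)\ge\int_0^{|\eta|_t}\frac{d\tau}{\ell+r+\tau}=\log\Big(1+\frac{|\eta|_t}{\ell+r}\Big).
\end{equation}
Each point $p$ lies on a loop homotopic to $\alpha$ of $q_t$--length at most $\ell+2d_t(p,F)$. Hence $\bar\rho_t\lesssim g_t$, by Lemma~\ref{Lem:Circle}(2).

Let $\beta$ be the geodesic dual to $\alpha$ in $y$, as in (C3). It meets $F$ and $\bar\rho_y(\beta)\lesssim M$, so \eqref{Eq:Log} gives $\log(1+|\beta|_y/\ell)\lesssim M$. A flat geodesic $\beta^*$ homotopic to $\beta$ is no longer than $\beta$ and also meets $F$. We can therefore fix $D\asymp M$ such that
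\[
h_t\le h_y\le D-1\quad\text{on }F\cup\beta^*.
\]
The \emph{test metric} $\rho_t$ equals $\bar\rho_t$ where $h_t\le D$, and is zero elsewhere.

\begin{lemma}\label{Lem:Size}
We have $\rho_t\lesssim g_t$ and $\Area(\rho_t)\lesssim M$. For every $\delta\in\calP_t$,
\[
I_\delta(\rho_t)\lesssim\min(M,M_\delta).
\]
If $\alpha^*$ meets every circle of $C_\delta$, then $I_\delta(\rho_t)\lesssim1$.
\end{lemma}

\begin{proof}
We have seen that $\rho_t\lesssim g_t$. Thus every circle has $\rho_t$--length $O(1)$, and $I_\delta(\rho_t)\lesssim M_\delta$.

The cylinder $F$ lifts to the annular cover of $y$ associated to $\alpha$, whose modulus is $\pi/\Hyp_y(\alpha)\asymp M$. So its $q_y$--height is $O(M\ell)$, and it is covered by $O(M)$ balls of radius $\ell$ for $d_y$, hence also for $d_t$. Choose a point on each of its two boundary geodesics, and add the $d_t$--balls about these points of radii $2^i\ell$, for $1\le i\le 2D+1$. We now have $O(M)$ balls $B$, of radii $r_B$, with
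\[
\rho_t\le2\,|q_t|^{1/2}\max_B\frac{\mathbf 1_B}{r_B}.
\]
Summing over the balls, \eqref{Eq:Area} gives $\Area(\rho_t)\lesssim M$, and Lemma~\ref{Lem:Ball} gives $I_\delta(\rho_t)\lesssim M$. For the last statement, use $\rho_t\le|q_t|^{1/2}/\ell$ and apply Lemma~\ref{Lem:Ball} to a ball of radius $\ell$ containing $\alpha^*$.
\end{proof}

Despite the cutoff, a path cannot move its shadow far without being long in the test metric.

\begin{lemma}\label{Lem:Lipschitz}
For any strip $\tF$ over $F$ and any path $\eta$ in $\tS$,
\[
\diam_t\sh(\eta)\lesssim\ell\,\big(1+\rho_t(\eta)\big).
\]
\end{lemma}

\begin{proof}
By subdividing, it is enough to prove $\diam_t\sh(\eta)\lesssim\ell$ when $\rho_t(\eta)\le\frac13$.

Suppose $\eta$ meets the preimage of $F\cup\beta^*$. Then it stays in $\{h_t\le D\}$, so $\bar\rho_t(\eta)\le\frac13$. Let $r$ be the $d_t$--distance from its starting point to $\tF$. By \eqref{Eq:Log}, $|\eta|_t\le(\ell+r)/2$. If $r>\ell$, then $\eta$ lies in a ball disjoint from $\tF$, and Lemma~\ref{Lem:Shadow} applies. If $r\le\ell$, then $|\eta|_t\le\ell$, so the nearest point projection of $\eta$ to $\tF$ has diameter at most $\ell$. By Lemma~\ref{Lem:Shadow}, $\sh(\eta)$ lies within $3\ell$ of this projection.

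Otherwise $\eta$ lies in a component $U$ of $\tS\setminus\tF$ and misses every lift of $\beta^*$. Suppose that $u\in\sh(p)$ and $v\in\sh(p')$, where $p,p'\in\eta$ and $d_y(u,v)>7\ell$. Some lift of $\beta^*$ crosses $\tF$. A translate of it by a power of $a$ contains an open ray $R\subset U$ issuing from a point of $[u,v]$ that is more than $3\ell$ from both $u$ and $v$ in $d_y$. This ray separates $u$ from $v$ in $\overline U$ and misses $\eta$, so it meets $[u,p]$ or $[p',v]$. Then $\sh(R)$ contains $u$ or $v$, as well as the initial point of $R$. This contradicts Lemma~\ref{Lem:Shadow}.
\end{proof}

\section{The main theorem}

Both length functions are continuous and homogeneous on the space of measured laminations \cite{Ker80,Ker85}. Weighted curves are dense in this space, and remain so when finitely many curves are discarded. So it suffices to prove Theorem~\ref{Thm:Main} for a curve $\gamma\notin\calP_x\cup\calP_y\cup\calP_z$. We fix such a curve.

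\begin{theorem}\label{Thm:Ext}
$\Ext_y(\gamma)\lesssim\Ext_x(\gamma)+\Ext_z(\gamma)$.
\end{theorem}

\begin{proof}
Let $\alpha\in\calP_y$, with test metrics $\rho_x$ and $\rho_z$. By Proposition~\ref{Prop:Key} below and the area bound in Lemma~\ref{Lem:Size},
\[
L_\alpha\lesssim\rho_x[\gamma]+\rho_z[\gamma]\lesssim\sqrt{M_\alpha}\,\Big(\sqrt{\Ext_x(\gamma)}+\sqrt{\Ext_z(\gamma)}\Big).
\]
Divide by $\sqrt{M_\alpha}$, sum over $\alpha$, and apply Corollary~\ref{Cor:Upper}.
\end{proof}

To state the proposition, we attach a subpath of any representative of $\gamma$ to each crossing of $\alpha$. If $n_\alpha=0$ then $L_\alpha=0$ and nothing is needed, so assume $n_\alpha>0$. Fix an oriented lift $\tilde\gamma$ of the hyperbolic geodesic of $\gamma$ in $y$. It crosses a sequence $C_j$, $j\in\Z$, of lifts of $C_\alpha$, with twistings $T_j$. Let $a_j$ generate the stabilizer of $C_j$, let $F_j$ be the strip of $a_j$, and let $A_j\subset F_j$ be the axis lying over $\alpha^*$.

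Every circle of $C_\alpha$ has $q_y$--length at least $\ell$. So, by Lemma~\ref{Lem:Circle}(1), a path crossing any $C_j$ has $q_y$--length $\gtrsim\ell$. It follows that, for a large constant $k_0$,
\begin{equation}\label{Eq:Between}
F_j\text{ lies strictly between }C_{j-k_0}\text{ and }C_{j+k_0}.
\end{equation}
Indeed, let $p$ lie in or beyond $C_{j+k_0}$. The half-plane beyond the core of $C_{j+1}$ is disjoint from its image under $a_j$. So $[p,a_jp]$ crosses $C_{j+2},\dots,C_{j+k_0-1}$, which gives $d_y(p,a_jp)>\ell$ and $p\notin F_j$. The other side is symmetric. By \eqref{Eq:Between}, we can now fix a constant $k\ge2k_0$ such that
\begin{equation}\label{Eq:Far}
d_y(F_{j-k},F_{j+k})\ge40\,\ell.
\end{equation}

Let $\gamma'$ be a closed path homotopic to $\gamma$, lifted so as to have the same ends as $\tilde\gamma$. Its $j$-th \emph{block} $\eta_j$ is the part of the lift from its first visit to $A_{j-k}$ to its first visit to $A_{j+k}$. These visits occur in this order, by \eqref{Eq:Between}. The blocks in each residue class modulo $2k$ tile the lift. So, for every metric $\rho$ on $S$,
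\begin{equation}\label{Eq:Blocks}
\sum_{j=1}^{n_\alpha}\rho(\eta_j)=2k\,\rho(\gamma').
\end{equation}

\begin{proposition}\label{Prop:Key}
Let $\eta_j^x$ and $\eta_j^z$ be the blocks of any two closed paths homotopic to $\gamma$. Then, for every $j$,
\[
\rho_x(\eta_j^x)+\rho_z(\eta_j^z)\gtrsim M+T_j.
\]
In particular, by \eqref{Eq:Blocks}, $\rho_x[\gamma]+\rho_z[\gamma]\gtrsim L_\alpha$.
\end{proposition}

\begin{proof}
Take $j=0$ and put $E=\rho_x(\eta_0^x)+\rho_z(\eta_0^z)$. Shadows are taken on $F_0$ unless we say otherwise. We show that $T_0\lesssim M+E$ and that $M\lesssim E$.

\subsection*{Step 1: the passage through the strip}
Let $\tilde\gamma^*$ be a flat axis with the same ends as $\tilde\gamma$. It meets $F_0$ in a segment $[u,v]$. By Lemma~\ref{Lem:Shadow}, the two remaining rays have shadows within $3\ell$ of $u$ and of $v$. The strips $F_{-k}$ and $F_k$ are disjoint from $F_0$, lie on opposite sides of it, and meet these two rays. So their shadows are within $6\ell$ of $u$ and of $v$. The block $\eta_0$ of any representative of $\gamma$ joins these strips. Hence, by Lemma~\ref{Lem:Lipschitz},
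\begin{equation}\label{Eq:Passage}
d_t(u,v)\le\diam_t\sh(\tilde\gamma^*)\lesssim\ell\,\big(1+\rho_t(\eta_0)\big),\qquad t\in\{x,y,z\}.
\end{equation}
By \eqref{Eq:Flat}, $d_y(u,v)\le d_x(u,v)+d_z(u,v)$. Therefore
\begin{equation}\label{Eq:Diam}
\diam_y\sh(\tilde\gamma^*)\le d_y(u,v)+6\ell\lesssim\ell\,(1+E).
\end{equation}

\subsection*{Step 2: the twisting}
Let $\tilde\beta$ be a lift of the dual geodesic $\beta$ that crosses $C_0$, and let $\tilde\beta^*$ be a flat axis with the same ends. The proof of \eqref{Eq:Passage} applies to any curve crossing $\alpha$. Apply it to $\beta$, with $t=y$. Since $\rho_y(\beta)\lesssim M$, \eqref{Eq:Blocks} gives $\diam_y\sh(\tilde\beta^*)\lesssim\ell M$.

The twisting of $\tilde\beta$ in $C_0$ is $O(1)$, so $\tilde\gamma$ crosses $a_0^m\tilde\beta$ for at least $T_0-O(1)$ integers $m$. For each such $m$ the ends are linked, so $\tilde\gamma^*$ meets $a_0^m\tilde\beta^*$, and $\sh(\tilde\gamma^*)$ meets $a_0^m\sh(\tilde\beta^*)$. But $a_0$ translates $F_0$ by $\ell$. By the two diameter bounds, there are only $O(M+E)$ such integers. Thus $T_0\lesssim M+E$.

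\subsection*{Step 3: the modulus}
Since $D\asymp M$, we may assume $E<D$. For $t=x,z$, the block $\eta_0^t$ starts over $F$, so it stays in $\{h_t\le D\}$. By \eqref{Eq:Log}, $|\eta_0^t|_t\le\ell(e^E-1)$.

Call a flat geodesic from $F_{-k}$ to $F_k$ a \emph{bridge} if it meets these strips only at its endpoints. Apply Lemma~\ref{Lem:Shadow} to the shadow of each of the two strips on the other. It shows that corresponding endpoints of any two bridges are within $3\ell$. Now $\tilde\gamma^*$ contains a bridge $[p,p']$, and so does the geodesic joining the endpoints of $\eta_0^t$. Hence $d_t(p,p')\le|\eta_0^t|_t+6\ell$. With \eqref{Eq:Far} and \eqref{Eq:Flat}, this gives
\[
40\,\ell\le d_y(p,p')\le d_x(p,p')+d_z(p,p')\le12\,\ell\,e^E.
\]
In particular $E\ge1$.

Consider on $\tS$ the metric $\nu=|q_y|^{1/2}/(\ell+d_y(\cdot,F_0))$. Let $\omega$ be the path made of three flat geodesics that goes from $p$ to its $d_y$--nearest point in $F_0$, then to the point of $F_0$ nearest to $p'$, and then to $p'$. Since $[p,p']$ meets $F_0$, \eqref{Eq:Diam} gives
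\[
\nu(\omega)\le2\log(1+12e^E)+\frac{\diam_y\sh(\tilde\gamma^*)}{\ell}\lesssim E.
\]

It remains to see that $\nu(\omega)\gtrsim M$. By \eqref{Eq:Between}, $\omega$ crosses $C_0$. Cut $C_\alpha$ into $\asymp M$ bands of modulus $\asymp1$, and take a subpath of $\omega$, of $q_y$--length $w$, that crosses the lift to $C_0$ of one band. By Lemma~\ref{Lem:Circle}(1), this subpath contains a point $b$ with $\ell\le d_y(b,a_0b)\lesssim w$. The shadow of $[b,a_0^4b]$ has $d_y$--diameter at least $4\ell$, so this segment meets $F_0$ by Lemma~\ref{Lem:Shadow}. Therefore $\ell+d_y(\cdot,F_0)\lesssim w$ along the subpath, and its $\nu$--length is $\gtrsim1$. Summing over the bands finishes the proof.
\end{proof}

\section{Quasi-convexity of hyperbolic length}

\begin{theorem}\label{Thm:Hyp}
$\Hyp_y(\gamma)\lesssim\Hyp_x(\gamma)+\Hyp_z(\gamma)$.
\end{theorem}

\begin{proof}
Call the right side $H$. Fix $\alpha\in\calP_y$ with $n_\alpha>0$, and put $M=M_\alpha$ and $\lambda=\log(2+M)$. By \eqref{Eq:Hyp}, we must show that $L_\alpha\lesssim MH$ and $n_\alpha\lesssim H/\lambda$.

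For $t=x,z$, Lemma~\ref{Lem:Size}, \eqref{Eq:Reroute} and \eqref{Eq:Hyp} give $\rho_t[\gamma]\lesssim M\Hyp_t(\gamma)$. So $L_\alpha\lesssim MH$ by Proposition~\ref{Prop:Key}.

For the second bound, call $\delta\in\calP_t$ \emph{exceptional} if $M_\delta\ge\sqrt M$ and some circle of $C_\delta$ misses $\alpha^*$. By \eqref{Eq:Hyp},
\[
\sum_{\delta\text{ exceptional}}n_\delta\lesssim H/\lambda.
\]
By Lemma~\ref{Lem:Size}, $I_\delta(\rho_t)\lesssim M$ if $\delta$ is exceptional, and $I_\delta(\rho_t)\lesssim\sqrt M$ if it is not. Let $\gamma^t$ be the representative of $\gamma$ given by Lemma~\ref{Lem:Reroute} for $\rho_t$, where $c_\delta$ misses $\alpha^*$ if $\delta$ is exceptional, and $\rho_t(c_\delta)\le I_\delta(\rho_t)/M_\delta$ otherwise. Then $\gamma^t$ has $O(H/\lambda)$ spins in exceptional collars. The rest of $\gamma^t$ has $\rho_t$--length
\[
O\big(\sqrt M\,H+MH/\lambda\big)=O(MH/\lambda).
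\]

An exceptional spin misses $\alpha^*$, so it contains no endpoint of a block, and each of its lifts lies in exactly $2k$ blocks. Hence there are $O(H/\lambda)$ indices $j\in\{1,\dots,n_\alpha\}$ for which the $j$-th block of $\gamma^x$ or of $\gamma^z$ contains such a spin. For the other indices, the numbers $\rho_x(\eta_j^x)+\rho_z(\eta_j^z)$ add up to $O(MH/\lambda)$, and each is $\gtrsim M$ by Proposition~\ref{Prop:Key}. So there are $O(H/\lambda)$ of these indices too.
\end{proof}

This proves Theorem~\ref{Thm:Main} for closed surfaces.

\section{Surfaces with punctures}\label{Sec:Punctures}

Suppose $S$ has punctures. Since $\pi_1(S)$ is residually finite, there is a regular cover of some finite degree $N$ whose local degree over every puncture is at least $4$. Filling in its punctures gives a closed surface $\widehat S$, of genus at least $2$ by Riemann--Hurwitz. Each $t\in\calT(S)$ lifts to a point $\hat t\in\calT(\widehat S)$. Quadratic differentials with at most simple poles at the punctures pull back to holomorphic ones, so \Teich geodesics lift to \Teich geodesics. Let $\gamma$ be a non-peripheral curve in $S$ and let $\hat\gamma$ be its preimage. We claim that
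\begin{equation}\label{Eq:Cover}
\Ext_{\hat t}(\hat\gamma)=N\Ext_t(\gamma),\qquad\Hyp_{\hat t}(\hat\gamma)\asymp\Hyp_t(\gamma).
\end{equation}

The extremal length of a measured foliation is the area of the differential that realizes it \cite{Ker80}. The Jenkins--Strebel differential realizing $\gamma$ pulls back to the one realizing $\hat\gamma$, and this gives the equality.

The Schwarz lemma gives $\Hyp_{\hat t}(\hat\gamma)\le N\Hyp_t(\gamma)$. Conversely, the hyperbolic metric of $\hat t$ descends to a cone metric on $t$, with angles at most $\pi/2$ at the punctures. We use the collar theorem for closed hyperbolic cone-surfaces with all angles less than $\pi$ \cite{DP}: a non-peripheral curve in the complement of the cone points is homotopic there to a simple closed geodesic, whose distance from the cone points is bounded below in terms of the cone angles. For $\gamma$, this geodesic has length $\Hyp_{\hat t}(\hat\gamma)/N$. In the universal cover of $\hat t$, a disc of definite radius about any point over this geodesic contains no point over a puncture, so it maps holomorphically to $t$. By the Schwarz lemma, along the geodesic the complete hyperbolic metric of $t$ is at most a constant times the cone metric. This proves \eqref{Eq:Cover}.

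Theorem~\ref{Thm:Main} for the lamination $\hat\gamma$ on $\widehat S$ now gives both inequalities for $\gamma$. By density and continuity, they hold for every measured lamination on $S$. \qed

\begin{thebibliography}{KWZ26}

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[Bus92]{Bus}
P.~Buser.
\newblock {\em Geometry and spectra of compact Riemann surfaces}.
\newblock Birkh\"auser, 1992.

\bibitem[CRS08]{CRS}
Y.~Choi, K.~Rafi, and C.~Series.
\newblock Lines of minima and Teichm\"uller geodesics.
\newblock {\em Geom. Funct. Anal.}, 18:698--754, 2008.

\bibitem[DP07]{DP}
E.~Dryden and H.~Parlier.
\newblock Collars and partitions of hyperbolic cone-surfaces.
\newblock {\em Geom. Dedicata}, 127:139--149, 2007.

\bibitem[FBR18]{FBR}
M.~Fortier Bourque and K.~Rafi.
\newblock Non-convex balls in the Teichm\"uller metric.
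\newblock {\em J. Differential Geom.}, 110:379--412, 2018.

\bibitem[Ker80]{Ker80}
S.~Kerckhoff.
\newblock The asymptotic geometry of Teichm\"uller space.
\newblock {\em Topology}, 19:23--41, 1980.

\bibitem[Ker85]{Ker85}
S.~Kerckhoff.
\newblock Earthquakes are analytic.
\newblock {\em Comment. Math. Helv.}, 60:17--30, 1985.

\bibitem[KWZ26]{KWZ}
I.~Kim, X.~Wan, and G.~Zhang.
\newblock Quasi-convexity of energy functions along Teichm\"uller geodesics.
\newblock arXiv:2608.30752, 2026.

\bibitem[LR11]{LR}
A.~Lenzhen and K.~Rafi.
\newblock Length of a curve is quasi-convex along a Teichm\"uller geodesic.
\newblock {\em J. Differential Geom.}, 88:267--295, 2011.

\bibitem[Min92]{Min92}
Y.~Minsky.
\newblock Harmonic maps, length, and energy in Teichm\"uller space.
\newblock {\em J. Differential Geom.}, 35:151--217, 1992.

\bibitem[Min96]{Min96}
Y.~Minsky.
\newblock Extremal length estimates and product regions in Teichm\"uller space.
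\newblock {\em Duke Math. J.}, 83:249--286, 1996.

\bibitem[Raf07a]{RafCM}
K.~Rafi.
\newblock A combinatorial model for the Teichm\"uller metric.
\newblock {\em Geom. Funct. Anal.}, 17:936--959, 2007.

\bibitem[Raf07b]{RafTT}
K.~Rafi.
\newblock Thick-thin decomposition for quadratic differentials.
\newblock {\em Math. Res. Lett.}, 14:333--341, 2007.

\bibitem[Str84]{Str}
K.~Strebel.
\newblock {\em Quadratic differentials}.
\newblock Springer, 1984.

\end{thebibliography}

\end{document}
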